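# Berezin's Inequality of Order One Half and Pólya's Bound via Exponential Weights and a Volterra Trace Estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^n$, $n\ge2$, be an open set of finite measure lying between a hyperplane and an arbitrary graph, and let $\lambda_j$ be its Dirichlet eigenvalues. We prove
$$\sum_j(\lambda-\lambda_j)_+^{\gamma}\le L_{\gamma,n}|\Omega|\lambda^{\gamma+n/2},\qquad \lambda>0,\quad \gamma\ge\tfrac12,$$
with the sharp semiclassical constant. The Berezin–Li–Yau argument gives this only for $\gamma\ge1$, and $\gamma=0$ is Pólya's conjecture. We deduce Pólya's inequality, with coefficient one and for every eigenvalue, on cylinders and sheared cylinders over such sets. The same method gives it on a class of solids of revolution in every dimension at least three. No boundary regularity, convexity or connectedness is needed. The method also admits a constant magnetic field, in which case the exponent $1/2$ cannot be lowered. Pólya's conjecture for general open sets is not proved.

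## 1 Introduction

Let $\Omega\subset\mathbb R^n$ be open, with finite measure $V$ and Dirichlet eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Put
$$R_\gamma(\lambda)=\sum_{\lambda_j<\lambda}(\lambda-\lambda_j)^\gamma,\qquad L_{\gamma,n}=\frac{\Gamma(\gamma+1)}{(4\pi)^{n/2}\,\Gamma(\gamma+1+n/2)}.$$
By Weyl's law, the constant in the inequality
$$R_\gamma(\lambda)\le L_{\gamma,n}V\lambda^{\gamma+n/2}\qquad(\lambda>0)\tag{1.1}$$
cannot be decreased. Validity for one exponent implies validity for all larger ones [1]. The case $\gamma=1$ is the Berezin–Li–Yau theorem [2, 15]. The case $\gamma=0$ is Pólya's conjecture [17],
$$\lambda_k\ge C_nV^{-2/n}k^{2/n},\qquad C_n=(2\pi)^2\omega_n^{-2/n},\tag{1.2}$$
where $\omega_n$ is the volume of the unit ball. Berezin's proof uses the convexity of $E\mapsto(\lambda-E)_+^\gamma$ and therefore stops at $\gamma=1$.

Call $\Omega$ **one-sided** if, after a rigid motion,
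$$\Omega=\{(t,y)\in\mathbb R\times\mathbb R^{n-1}:0<t<h(y)\},\tag{1.3}$$
where $h:\mathbb R^{n-1}\to[0,\infty]$ is lower semicontinuous and integrable. These two conditions say only that $\Omega$ is open and has finite measure. In particular, the base $\{h>0\}$ can be any open set.

The first result, Theorem 4.1, is that
$$\text{(1.1) holds for every one-sided set and every }\gamma\ge\tfrac12.\tag{1.4}$$
The second result, Theorems 5.1 and 5.2, is Pólya's inequality for all eigenvalues of the sets
$$\{(s,x):x\in\Omega,\ \varphi(x)<s<\varphi(x)+\ell\}\quad\text{and}\quad\{(w,y)\in\mathbb R^2\times\mathbb R^d:r_0<|w|<\rho(y)\}.\tag{1.5}$$
Here $\Omega$ is one-sided, $\varphi$ is continuous, and $\rho$ is lower semicontinuous. Sets of the first kind depend on two arbitrary functions and generally have no symmetry.

For arbitrary sets, Wang and Xie [20] obtain (1.2) with a coefficient below one, about $0.68$ in the plane. They also show that their relaxed constraints cannot give coefficient one. Speciel [18] obtains $2/3$ in the plane from a trace identity.

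Coefficient one is known for tiles [17], balls [5], annuli and spherical shells [6, 16], and sufficiently thin products [9]. Tang and Wang [19] proved it for bounded simply connected planar domains. Laptev's product theorem [12] requires a factor of dimension at least two that satisfies (1.2). An interval factor requires exactly the exponent $1/2$ for the other factor, and (1.4) supplies it.

Frank and Larson [7] proved (1.1) for convex sets and some dimension-dependent exponent below one. In (1.4) the exponent is explicit and independent of the dimension, and the boundary may be fractal.

The proof multiplies each eigenfunction of an auxiliary problem by its own exponential weight. The weighted functions become eigenvectors of a single first-order operator, with eigenvalues at least $2\sqrt{\lambda-\lambda_j}$. Bessel's inequality then bounds the trace of that operator on their span.

The resulting one-dimensional estimate is an operator-valued relative of the Zakharov–Shabat bound on the mass carried by solitons [21]. Treating the transverse variables as a Hilbert space is the lifting idea of Laptev and Weidl [14]. Monotonicity in one variable was used for eigenvalue counting by Calogero [3] and by Laptev, Read and Schimmer [13]. Without monotonicity, the sharp one-dimensional constant at exponent $1/2$ is twice the semiclassical one [10, 11].

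Section 2 fixes notation and Section 3 proves the trace estimate. Section 4 derives (1.4) and its magnetic version. Section 5 treats the sets (1.5), and Section 6 describes what remains open.

## 2 Preliminaries

Inner products are linear in the first argument. The definition of $L_{\gamma,n}$ gives
$$L_{1/2,d+1}=\frac14L_{1,d},\qquad L_{0,n+1}=\frac1\pi L_{1/2,n},\qquad L_{0,d+2}=\frac1{4\pi}L_{1,d}.\tag{2.1}$$
For $\gamma>1/2$ we use the Aizenman–Lieb identity [1]
$$(\lambda-E)_+^\gamma=\frac1{\mathrm B(\gamma-\frac12,\frac32)}\int_0^\infty\tau^{\gamma-3/2}(\lambda-\tau-E)_+^{1/2}\,d\tau.\tag{2.2}$$

Let $\mathcal H=L^2(\mathbb R^d)$, $d\ge1$. A bounded self-adjoint operator $K$ on $\mathcal H$ has **density** $\varrho$ if there is a continuous map $y\mapsto k_y\in\mathcal H$ with
$$(K\phi)(y)=\langle\phi,k_y\rangle\ \text{ for a.e. }y,\qquad \|k_y\|^2=\varrho.\tag{2.3}$$
The main example is $K=(\lambda+\Delta_y)_+^{1/2}$. Here $\widehat{k_y}(\eta)=(2\pi)^{-d/2}e^{-iy\cdot\eta}(\lambda-|\eta|^2)_+^{1/2}$, so
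$$\varrho=L_{1,d}\lambda^{1+d/2},\qquad \lambda\|\phi\|^2-\|\nabla_y\phi\|^2\le\|K\phi\|^2\quad(\phi\in H^1(\mathbb R^d)).\tag{2.4}$$

Functions on an open set are extended by zero. Since $C_c^\infty$ is a form core, trial spaces in the min–max principle may be taken inside it.

## 3 A Volterra Operator and Its Trace Estimate

Throughout this section $\Omega\subset\mathbb R^{1+d}$ has the form (1.3), $K$ has density $\varrho$, and $\sigma:[0,\infty)\to(0,\infty)$ is continuous. Until Theorem 3.4 we also assume that $h$ has bounded support and $h\le T<\infty$. Put
$$\mathfrak H=L^2((0,T);\mathcal H),\qquad \Omega_t=\{y:h(y)>t\}.$$

### 3.1 An exact identity for the real part

Define a bounded operator $\mathcal V$ on $\mathfrak H$, and vectors $b_y\in\mathfrak H$, by
$$(\mathcal VF)(t)=\sigma(t)\,K\mathbf 1_{\Omega_t}K\int_0^t\sigma(s)F(s)\,ds,\qquad b_y(t)=\sigma(t)\mathbf 1_{(0,h(y))}(t)\,k_y.$$
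Let
$$\mathcal LF=F'+\mathcal VF,\qquad D(\mathcal L)=\{F\in H^1((0,T);\mathcal H):F(T)=0\}.$$

**Lemma 3.1 (Real part of $\mathcal L$).** *For $F\in D(\mathcal L)$,*
$$2\operatorname{Re}\langle\mathcal LF,F\rangle=\int_{\mathbb R^d}|\langle F,b_y\rangle|^2\,dy-\|F(0)\|^2.\tag{3.1}$$

*Proof.* Set $\psi_y(t)=\int_0^t\sigma(s)\langle F(s),k_y\rangle\,ds$. This function is absolutely continuous, with $\psi_y(0)=0$ and $\psi_y(h(y))=\langle F,b_y\rangle$. By (2.3), the self-adjointness of $K$ and Fubini's theorem,
$$\langle\mathcal VF,F\rangle=\int_0^T\!\!\int_{\Omega_t}\psi_y(t)\overline{\psi_y'(t)}\,dy\,dt=\int_{\mathbb R^d}\int_0^{h(y)}\psi_y\overline{\psi_y'}\,dt\,dy.$$
Fubini's theorem applies because $\psi_y$ is uniformly bounded, $|\psi_y'(t)|\le\sqrt\varrho\,\sigma(t)\|F(t)\|$, and $\Omega$ is bounded. Twice the real part of the inner integral equals $|\psi_y(h(y))|^2$. Finally, $F(T)=0$ gives $2\operatorname{Re}\langle F',F\rangle=-\|F(0)\|^2$. ∎

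**Proposition 3.2 (Trace on an invariant subspace).** *Let $F_1,\dots,F_m\in D(\mathcal L)$ be linearly independent, with $\mathcal LF_j=2z_jF_j$ and $z_j\in\mathbb R$. Then*
$$\sum_{j=1}^mz_j\le\frac\varrho4\int_\Omega\sigma(t)^2\,dt\,dy.\tag{3.2}$$

*Proof.* The span $X$ of the $F_j$ is invariant under $\mathcal L$, and $\mathcal L|_X$ has trace $2\sum z_j$. Compute the same trace in an orthonormal basis $e_1,\dots,e_m$ of $X$. Lemma 3.1 gives
$$4\sum_{j=1}^mz_j=\int_{\mathbb R^d}\sum_{i=1}^m|\langle e_i,b_y\rangle|^2\,dy-\sum_{i=1}^m\|e_i(0)\|^2.$$
By Bessel's inequality, the integrand is at most $\|b_y\|^2=\varrho\int_0^{h(y)}\sigma^2\,dt$. ∎

### 3.2 From trial functions to eigenvectors

The operator $\mathcal L$ is not self-adjoint. To produce real eigenvalues for it, we use singular values, which obey a min–max principle. For $\zeta\ge0$ define $S_\zeta:\mathfrak H\to L^2(\Omega)$ by
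$$(S_\zeta g)(t,y)=\sqrt{\sigma(t)}\int_0^te^{-\zeta(t-s)}\sqrt{\sigma(s)}\,\langle g(s),k_y\rangle\,ds.$$
Its adjoint is
$$(S_\zeta^*v)(s)=\sqrt{\sigma(s)}\int_s^Te^{-\zeta(t-s)}\sqrt{\sigma(t)}\,Kv(t,\cdot)\,dt.\tag{3.3}$$

**Lemma 3.3 (Properties of $S_\zeta$).**

1. *The operator $S_\zeta$ is Hilbert–Schmidt, depends norm-continuously on $\zeta$, and tends to zero in norm as $\zeta\to\infty$.*
2. *If $u\in C_c^\infty(\Omega)$ and $v=\sigma^{-1/2}(\zeta u-\partial_tu)$, then $S_\zeta^*v=\sqrt\sigma\,Ku$.*
3. *If $S_\zeta^*S_\zeta g=g$, then $F=e^{\zeta t}\sigma^{-1/2}g$ belongs to $D(\mathcal L)$ and satisfies $\mathcal LF=2\zeta F$.*

*Proof.* We have
$$\|S_\zeta\|_{\rm HS}^2=\varrho\int_\Omega\sigma(t)\int_0^te^{-2\zeta(t-s)}\sigma(s)\,ds\,dt\,dy<\infty.$$
Dominated convergence, applied here and in the corresponding formula for $S_\zeta-S_{\zeta'}$, proves (1).

For (2), insert $e^{-\zeta t}(\zeta u-\partial_tu)=-\partial_t(e^{-\zeta t}u)$ into (3.3) and use $u(T,\cdot)=0$.

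For (3), the definition of $F$ gives
$$(S_\zeta g)(t,\cdot)=\sqrt{\sigma(t)}\,e^{-\zeta t}\,\mathbf 1_{\Omega_t}K\int_0^t\sigma(s)F(s)\,ds.$$
By (3.3), the equation $g=S_\zeta^*S_\zeta g$ becomes
$$F(s)=e^{2\zeta s}\int_s^Te^{-2\zeta t}(\mathcal VF)(t)\,dt.$$
Thus $F\in H^1((0,T);\mathcal H)$, $F(T)=0$ and $F'=2\zeta F-\mathcal VF$. ∎

We now drop the boundedness assumptions on $h$.

**Theorem 3.4 (Weighted trace estimate).** *Let $\zeta_1,\dots,\zeta_m>0$. Suppose that for each $j$ there is a $j$-dimensional space $E_j\subset C_c^\infty(\Omega)$ such that*
$$\int_0^\infty\sigma^{-1}\|\zeta_ju-\partial_tu\|_{\mathcal H}^2\,dt\le\int_0^\infty\sigma\,\|Ku\|_{\mathcal H}^2\,dt\qquad(u\in E_j).\tag{3.4}$$
*Then*
$$\sum_{j=1}^m\zeta_j\le\frac\varrho4\int_\Omega\sigma(t)^2\,dt\,dy.\tag{3.5}$$

*Proof.* The trial functions are supported in a common compact subset of $\Omega$. We may therefore replace $h$ by $\min\{h,T\}\mathbf 1_{\{|y|<T\}}$ with $T$ large. This does not increase the right-hand side of (3.5).

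Write $s_1(\zeta)\ge s_2(\zeta)\ge\cdots$ for the singular values of $S_\zeta$. The map $u\mapsto\sigma^{-1/2}(\zeta_ju-\partial_tu)$ is injective on compactly supported functions, so it sends $E_j$ onto a $j$-dimensional subspace of $L^2(\Omega)$. By Lemma 3.3(2) and (3.4), we have $\|S_{\zeta_j}^*v\|\ge\|v\|$ on that subspace. Hence $s_j(\zeta_j)\ge1$.

By Lemma 3.3(1), $s_j$ is continuous and tends to zero. So there is $z_j\ge\zeta_j$ with $s_j(z_j)=1$.

If a number $z$ occurs $p$ times among $z_1,\dots,z_m$, then $\ker(S_z^*S_z-1)$ has dimension at least $p$. By Lemma 3.3(3), so does $\ker(\mathcal L-2z)$. Eigenspaces of $\mathcal L$ for distinct eigenvalues are independent. We therefore obtain linearly independent $F_1,\dots,F_m$ with $\mathcal LF_j=2z_jF_j$, and Proposition 3.2 completes the proof. ∎

## 4 Berezin's Inequality of Order One Half

**Theorem 4.1 (Sharp Riesz means on one-sided sets).** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be one-sided, with measure $V$. For all $\lambda>0$ and $\gamma\ge1/2$,*
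$$\sum_j(\lambda-\lambda_j)_+^\gamma\le L_{\gamma,n}V\lambda^{\gamma+n/2}.$$

*Proof.* Take $d=n-1$, $\sigma=1$ and $K=(\lambda+\Delta_y)_+^{1/2}$. For each $j$ with $\lambda_j<\lambda$, choose $0<\zeta_j<\sqrt{\lambda-\lambda_j}$. The min–max principle gives a $j$-dimensional space $E_j\subset C_c^\infty(\Omega)$ on which $\|\nabla u\|^2\le(\lambda-\zeta_j^2)\|u\|^2$.

For $u\in E_j$ we have $\operatorname{Re}\langle\partial_tu,u\rangle=0$. Thus, with norms in $L^2(\mathbb R^n)$, (2.4) gives
$$\|\zeta_ju-\partial_tu\|^2=\zeta_j^2\|u\|^2+\|\partial_tu\|^2\le\lambda\|u\|^2-\|\nabla_yu\|^2\le\|Ku\|^2.$$
Apply Theorem 3.4 and let $\zeta_j\uparrow\sqrt{\lambda-\lambda_j}$. By (2.1),
$$R_{1/2}(\lambda)\le\tfrac14L_{1,n-1}V\lambda^{(n+1)/2}=L_{1/2,n}V\lambda^{(n+1)/2}.$$
The cases $\gamma>1/2$ follow from (2.2). ∎

### 4.1 A magnetic field and the optimality of the exponent

The transverse Laplacian entered only through (2.4). For $B>0$, let $A_B=(-i\nabla_y-\frac B2y^\perp)^2$ on $L^2(\mathbb R^2)$. Denote by $\lambda_j^B$ the Dirichlet eigenvalues of $-\partial_t^2+A_B$.

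**Theorem 4.2 (The critical magnetic exponent).** *Fix $B>0$ and $\gamma\ge0$. The inequality*
$$\sum_{\lambda_j^B<\lambda}(\lambda-\lambda_j^B)^\gamma\le L_{\gamma,3}V\lambda^{\gamma+3/2}\tag{4.1}$$
*holds for all $\lambda>0$ and all sets (1.3) in $\mathbb R^3$ if and only if $\gamma\ge1/2$.*

*Proof.* The spectrum of $A_B$ consists of the levels $(2m+1)B$, $m\ge0$. The kernel of each spectral projection has constant diagonal $B/2\pi$. Hence $K=(\lambda-A_B)_+^{1/2}$ has density
$$\varrho_B=\frac B{2\pi}\sum_{m\ge0}(\lambda-(2m+1)B)_+\le\frac1{4\pi}\int_0^\infty(\lambda-E)_+\,dE=L_{1,2}\lambda^2.$$
The inequality is the midpoint rule for a convex function. The proof of Theorem 4.1 now gives (4.1) for $\gamma\ge1/2$.

For the converse we use the Landau-level mechanism of Frank, Loss and Weidl [8]. Let $\gamma<1/2$ and $p=\gamma+1/2<1$. For fixed $E\in(B,3B)$, the number of Dirichlet eigenvalues of $A_B$ below $E$ on a square of side $a$ is $(B/2\pi+o(1))a^2$ as $a\to\infty$ [4]. Separate variables on the cube $(0,a)^3$, take $\lambda=2B$, and let $E\downarrow B$. This yields
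$$\liminf_{a\to\infty}a^{-3}\sum_{\lambda_j^B<2B}(2B-\lambda_j^B)^\gamma\ge\frac{L_{\gamma,1}}{2\pi}B^{p+1}=\frac{1+p}{2^p}\,L_{\gamma,3}(2B)^{p+1},$$
because $L_{\gamma,1}=4\pi(1+p)L_{\gamma,3}$. Since $1+p>2^p$ for $0<p<1$, (4.1) fails on large cubes. ∎

**Remark 4.3.** Any proof that goes below $\gamma=1/2$ must therefore use more about the transverse operator than (2.3) and (2.4).

## 5 Pólya's Inequality

We now recover counting functions by letting $\zeta$ run through the frequencies of one more variable. Write $N_\Sigma(\lambda)$ for the number of Dirichlet eigenvalues of $\Sigma$ below $\lambda$.

### 5.1 Cylinders and sheared cylinders

**Theorem 5.1.** *Let $\Omega\subset\mathbb R^n$ be one-sided, let $\ell>0$, and let $\varphi:\Omega\to\mathbb R$ be continuous. Then*
$$\Sigma=\{(s,x):x\in\Omega,\ \varphi(x)<s<\varphi(x)+\ell\}\subset\mathbb R^{n+1}$$
*satisfies, for every $k\ge1$,*
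$$\lambda_k(\Sigma)\ge C_{n+1}\bigl(k/|\Sigma|\bigr)^{2/(n+1)}.$$

*Proof.* For a bounded interval $I$, separation of variables, Theorem 4.1 and (2.1) give
$$N_{I\times\Omega}(\lambda)\le\frac{|I|}\pi\sum_j(\lambda-\lambda_j(\Omega))_+^{1/2}\le L_{0,n+1}|I|\,|\Omega|\,\lambda^{(n+1)/2}.\tag{5.1}$$

We pass to $\Sigma$ by Pólya's packing argument [17]. Choose a space $E\subset C_c^\infty(\Sigma)$ of dimension $N_\Sigma(\lambda)$ on which the Rayleigh quotient is below $\lambda$. Its elements are supported in $\{|s|<c\}$ for some $c$.

The translates of $\Sigma$ by $0,\ell,\dots,(M-1)\ell$ in the variable $s$ are disjoint. The corresponding translates of $E$ therefore span a trial space of dimension $MN_\Sigma(\lambda)$ in $(-c,c+M\ell)\times\Omega$, with Rayleigh quotient below $\lambda$. By (5.1),
$$MN_\Sigma(\lambda)\le L_{0,n+1}(M\ell+2c)|\Omega|\lambda^{(n+1)/2}.$$
Divide by $M$, let $M\to\infty$, and use $|\Sigma|=\ell|\Omega|$. Letting $\lambda\downarrow\lambda_k(\Sigma)$ proves the assertion. ∎

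### 5.2 Solids of revolution

An angular variable contributes $2m+1$ frequencies of modulus at most $m$. The weight $\sigma$ provides the shift by $1/2$ that accounts for the zero frequency.

**Theorem 5.2.** *Let $d\ge1$ and $r_0>0$, and let $\rho:\mathbb R^d\to[r_0,\infty]$ be lower semicontinuous. Suppose that*
$$\Sigma=\{(w,y)\in\mathbb R^2\times\mathbb R^d:r_0<|w|<\rho(y)\}$$
*has finite positive measure. Then $\lambda_k(\Sigma)\ge C_{d+2}(k/|\Sigma|)^{2/(d+2)}$ for every $k\ge1$.*

*Proof.* Write $w=r(\cos\theta,\sin\theta)$ with $r=r_0e^t$. The meridian section becomes the set (1.3) with $h=\log(\rho/r_0)$, which we call $\Omega$. On functions $(2\pi)^{-1/2}v(t,y)e^{im\theta}$, the quadratic form of $-\Delta-\lambda$ is
$$q_m[v]=\int_\Omega\Bigl(|\partial_tv|^2+m^2|v|^2+r^2\bigl(|\nabla_yv|^2-\lambda|v|^2\bigr)\Bigr)\,dt\,dy.$$

Let $\nu(m)$ be the negative index of $q_m$ on $C_c^\infty(\Omega)$. It is finite, even in $m$, nonincreasing in $|m|$, and zero for large $|m|$. For $1\le j\le\nu(0)$, let $m_j$ be the largest integer with $\nu(m_j)\ge j$. Then
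$$N_\Sigma(\lambda)=\sum_{m\in\mathbb Z}\nu(m)=\sum_{j=1}^{\nu(0)}(2m_j+1).\tag{5.2}$$

Take $\sigma=r$, $K=(\lambda+\Delta_y)_+^{1/2}$ and $\zeta_j=m_j+\frac12$. For $v\in C_c^\infty(\Omega)$ put $u=r^{1/2}v$. Since $\partial_tr=r$,
$$\zeta_ju-\partial_tu=r^{1/2}(m_jv-\partial_tv).$$
If $q_{m_j}[v]\le0$, then (2.4) gives
$$\int r^{-1}\|\zeta_ju-\partial_tu\|^2\,dt=\int\bigl(m_j^2\|v\|^2+\|\partial_tv\|^2\bigr)\,dt\le\int r^2\|Kv\|^2\,dt=\int r\|Ku\|^2\,dt.$$
Thus (3.4) holds on a space of dimension $j$. Since $|\Sigma|=2\pi\int_\Omega r^2\,dt\,dy$, Theorem 3.4, (5.2) and (2.1) yield
$$N_\Sigma(\lambda)=2\sum_j\zeta_j\le\frac{L_{1,d}}{4\pi}|\Sigma|\lambda^{1+d/2}=L_{0,d+2}|\Sigma|\lambda^{(d+2)/2}.$$
Let $\lambda\downarrow\lambda_k(\Sigma)$ to finish. ∎

## 6 Conclusion and Outlook

On one-sided sets, Theorem 4.1 lowers the Berezin–Li–Yau exponent from $1$ to $1/2$ with the sharp constant, in every dimension and at every energy. Theorems 5.1 and 5.2 turn the underlying trace estimate into Pólya's inequality on two families of rough sets. Theorem 4.2 shows that the exponent is optimal among the operators the method covers.

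These results fall short of Pólya's conjecture, and also of the exponent $1/2$ on arbitrary open sets. One-sidedness is used in Lemma 3.1. A chord $(a,b)$ of $\Omega$ contributes $|\psi_y(b)|^2-|\psi_y(a)|^2$ there. Bessel's inequality bounds the trace of this contribution by $\varrho\int_0^b\sigma^2$, whereas the Weyl term allows only $\varrho\int_a^b\sigma^2$. The two agree when $a=0$. To treat other chords, one would have to use the Dirichlet condition at their lower ends.
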